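\documentclass[12pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\Luc}{\Lambda^{\mathsf{UC}}}
\newcommand{\Lmc}{\Lambda^{\mathsf{MC}}}
\newcommand{\hLuc}{\hat{\Lambda}^{\mathsf{UC}}}
\newcommand{\hLmc}{\hat{\Lambda}^{\mathsf{MC}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Single-Hop Proof of the Capacity Approximation for Dense
Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niesen determined, up to a logarithmic factor, the unicast and multicast
capacity regions of $n$ arbitrarily placed nodes in the unit square
under phase fading. We give a short, self-contained proof of both
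theorems with their original constants. A single coding lemma serves
both kinds of traffic, and no message is relayed. For multicast, every
node transmits one of its messages at random and listens to a random
node among those addressing it. Jensen's inequality then gives the
required rates.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Niesen \cite{niesen} showed that, up to a logarithmic factor, a dense
wireless network is limited only by the total rate leaving each node and
the total rate entering each node. This paper gives a simpler proof of
that result, in which every message travels in one hop.

\subsection{Related Work}

The scaling of dense networks was first studied by Gupta and Kumar
\cite{gupta}. For random node placement and random source-destination
pairs, \"Ozg\"ur, L\'ev\^eque, and Tse \cite{ozgur} proved that the best
per-node rate is $n^{o(1)}$ from above and $n^{-o(1)}$ from below. The
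theorems of \cite{niesen} are sharper and cover every placement and
every traffic pattern.

We know of no proof of these theorems other than the original one, whose
achievability part has three layers. Permutation traffic is served by
the ergodic interference alignment theorem of Nazer, Gastpar, Jafar, and
Vishwanath \cite{nazer}. Unicast traffic is reduced to permutation
traffic by theorems of von Neumann \cite{neumann} and Birkhoff
\cite{birkhoff}. Multicast traffic is routed over an auxiliary star
graph, which is in turn emulated by two phases of unicast relaying in
the manner of Valiant and Brebner \cite{valiant}. The reason given for
relaying is that a switch cannot schedule general multicast traffic with
bounded speedup \cite{marsan}.

That obstruction concerns uncoded packets. Kim \emph{et al.} \cite{kim}
observed that, with coding inside each flow, it only matters how often
each destination is served. They used this to bound the speedup for
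mixtures of unicast and broadcast flows. We combine their observation
with random requests and grants, as used in switch scheduling
\cite{anderson} and contention resolution \cite{feige}.

Our other tools are also borrowed. The pairing of complementary channel
states is from \cite{nazer}, which also allows several receivers to want
the same message. (Degrees of freedom under multicast demands are
studied in \cite{ke,hachem}.) Decoding by angle goes back to Shannon
\cite{shannon}; see \cite{yang} for fading channels. The halving
argument used for unicast traffic is Gabow's proof \cite{gabow} of
K\"onig's edge-coloring theorem for degrees that are powers of two.

\subsection{Summary of Results}

We prove both main theorems of \cite{niesen} at full strength. The
proof is simpler in three ways.

First, multicast traffic is served directly. The star graph, its routing
region, the splitting of messages, the two relaying phases, and the
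reduction to unicast are all replaced by one application of Jensen's
inequality.

Second, the theorems of von Neumann and Birkhoff are not used. The
multicast argument decomposes no matrix, and it already gives the
unicast theorem with half the inner constant. The last factor of two
does need a collision-free schedule, which we build in one paragraph.

Third, alignment is proved rather than quoted. Grouping slots by the
number of earlier visits to their channel state makes the pairing exact,
and decoding by angle absorbs the quantization error through the
triangle inequality.

The outer bound is the same cut-set argument as in \cite{niesen}, done
once for all cuts and both kinds of traffic. The only outside results
needed are the ergodic theorem, the law of large numbers, the
inequalities of Jensen and Fano, and the maximum-entropy property of the
Gaussian distribution.

\subsection{Organization}

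Sections~\ref{sec:model} and~\ref{sec:main} state the model and the
theorems. Section~\ref{sec:schemes} presents the coding lemma and the
two ways in which it is used, and Section~\ref{sec:proofs} gives the
proofs. Sections~\ref{sec:discussion} and~\ref{sec:conclusions} discuss
by-products and conclude.

\section{Network Model and Notation}
\label{sec:model}

The model is that of \cite{niesen}. The network is a set $V$ of $n$
distinct points of $[0,1]^2$. Write $r_{u,v}$ for the distance from $u$
to $v$, put $r_{\min}\defeq n^{1/2}\min_{u\neq v}r_{u,v}$, and fix
$\alpha\geq 2$. In slot $t$, each node $u$ sends $x_u[t]\in\C$ and each
node $w$ observes
\begin{equation*}
  y_w[t]=\sum_{u\neq w}h_{u,w}[t]x_u[t]+z_w[t],
  \qquad
  h_{u,w}[t]=r_{u,w}^{-\alpha/2}\exp\big(\sqrt{-1}\,\theta_{u,w}[t]\big).
\end{equation*}
The noise variables $z_w[t]$ are i.i.d.\ $\CN(0,1)$. Within a slot, the
$n(n-1)$ phases are independent and uniform on the circle. The array of
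phases is stationary and ergodic in $t$,\footnote{In \cite{niesen},
ergodicity is worded link by link, but it is needed for the whole array
there as well. If $\theta_{u,v}[t]=\theta_{u,v}[0]+t$ on every link,
then each phase is ergodic, yet all links rotate together and
complementary states never occur.} and every node learns it causally.
Noise, phases, and messages are mutually independent.

A multicast traffic matrix $\lambda$ assigns a rate
$\lambda_{u,W}\geq 0$ to each $u\in V$ and $W\subset V$. In a code of
length $T$, node $u$ has for each $W$ an independent message, uniform on
$\lceil 2^{T\lambda_{u,W}}\rceil$ values, that all nodes of $W$ must
decode. A node's input may depend on its messages, its past
observations, and the phases so far, subject to
$\sum_{t\leq T}\abs{x_u[t]}^2\leq T$. (Our outer bound uses this
constraint only in expectation, so the theorems hold under either
convention.) The region $\Lmc$ is the closure of the set of $\lambda$
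for which the error probability can be made to vanish as $T\to\infty$.
The region $\Luc$ is its restriction to singletons $W=\{w\}$, for which
we write $\lambda_{u,w}$. Entries with $W\subset\{u\}$ require no
communication and are unconstrained in every region below, so we ignore
them.

Node positions enter the proofs only through the bounds
\begin{equation}
  \label{eq:gains}
  s\defeq 2^{-\alpha/2}
  \;\leq\;\abs{h_{u,w}[t]}^2\;\leq\;
  g\defeq n^{\alpha/2}r_{\min}^{-\alpha}.
\end{equation}
Logarithms are binary. ``With high probability'' and $o(1)$ refer to
$T\to\infty$ with the network fixed.

\section{Main Results}
\label{sec:main}

The following are Theorems~1 and~2 of \cite{niesen}, where they are
stated for $n\geq 9$.

\subsection{Unicast Traffic}

Let $\hLuc$ consist of the unicast traffic matrices with
\begin{equation*}
  \sum_{w\neq u}\lambda_{u,w}\leq 1\quad\text{for all }u,
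  \qquad
  \sum_{u\neq w}\lambda_{u,w}\leq 1\quad\text{for all }w.
\end{equation*}

\begin{theorem}
  \label{thm:unicast}
  For $\alpha\geq 2$, $n\geq 5$, and every node placement,
  \begin{equation*}
    2^{-\alpha/2}\,\hLuc\subset\Luc\subset
    \log\big(n^{2+\alpha/2}r_{\min}^{-\alpha}\big)\hLuc.
  \end{equation*}
\end{theorem}

\subsection{Multicast Traffic}

Let $\hLmc$ consist of the multicast traffic matrices with
\begin{equation}
  \label{eq:loads}
  \sum_{W\not\subset\{u\}}\lambda_{u,W}\leq 1\quad\text{for all }u,
  \qquad
  \sum_{u\neq w}\,\sum_{W\ni w}\lambda_{u,W}\leq 1\quad\text{for all }w.
\end{equation}
Its restriction to singletons is $\hLuc$.

\begin{theorem}
  \label{thm:multicast}
  For $\alpha\geq 2$, $n\geq 5$, and every node placement,
  \begin{equation*}
    2^{-1-\alpha/2}\,\hLmc\subset\Lmc\subset
    \log\big(n^{2+\alpha/2}r_{\min}^{-\alpha}\big)\hLmc.
  \end{equation*}
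\end{theorem}

When $1/r_{\min}$ is at most polynomial in $n$, the two sides of each
theorem differ by a factor $O(\log n)$.

\section{Communication Schemes}
\label{sec:schemes}

\subsection{Interference Alignment}

A \emph{plan} gives every node $u$ two instructions. The first is a set
$W_u\subset V$: node $u$ transmits its message for $W_u$, or is idle if
$W_u\subset\{u\}$. The second is a node $f_u\neq u$, to which $u$
listens. The instructions need not fit together. Several nodes may
listen to one sender, and a sender may go unheard.

Any plan can be carried out in two suitable slots. Suppose the gains of
the links $(f_w,w)$ are the same in both slots, while all other gains
change sign. If every node sends one symbol twice and adds its two
observations, then $w$ is left with the symbol of $f_w$ at a
signal-to-noise ratio of at least $2s$. This suggests the rate
\begin{equation}
  \label{eq:rho}
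  \rho\defeq\tfrac12\log(1+2s)\geq s,
\end{equation}
where the inequality holds because $\log(1+x)\geq x$ on $[0,1]$.

As the plan varies, the destinations of a message hear different letters
of its codeword. For a random code, only the number of letters heard
matters.

\begin{lemma}
  \label{lem:plan}
  Let $(W_u,f_u)_{u\in V}$ be a random plan. If
  \begin{equation*}
    \lambda_{u,W}\leq\rho\,\Pp(W_u=W,\ f_w=u)
    \quad\text{for all $u$, $W$, and $w\in W\setminus\{u\}$,}
  \end{equation*}
  then $\lambda\in\Lmc$.
\end{lemma}

Each inner bound now amounts to a choice of random plan.

\subsection{Communication Scheme for Unicast Traffic}

We cut the traffic into small tokens and halve the set of tokens
repeatedly, until no two tokens in a class share a sender or a receiver.
A class is then a plan in which every transmission is heard, and we pick
a class uniformly at random.

\subsection{Communication Scheme for Multicast Traffic}
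\label{sec:schemes_multicast}

For $\lambda\in\hLmc$ the plan is drawn by two rules.
\begin{enumerate}
  \item Independently, each node $u$ picks $W_u=W$ with probability
  $\lambda_{u,W}$ for $W\not\subset\{u\}$, and is idle otherwise. The
  first constraint in \eqref{eq:loads} makes this possible.
  \item Each node $w$ picks $f_w$ uniformly from the set
  $A_w\defeq\{v\neq w: w\in W_v\}$ of nodes addressing it, or
  arbitrarily if $A_w$ is empty.
\end{enumerate}

\section{Proofs}
\label{sec:proofs}

\subsection{Outer Bounds in Theorems~\ref{thm:unicast}
and~\ref{thm:multicast}}

Each sum in \eqref{eq:loads} has the form
$\lambda(S)\defeq\sum_{v\in S}\sum_{W\not\subset S}\lambda_{v,W}$, with
$S=\{u\}$ or $S=V\setminus\{w\}$. Consider codes of rates $\lambda$ with
vanishing error probability. Let $M$ be the messages originating in $S$,
and let $D$ consist of all other messages and all phases.

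Given $D$, the inputs of the nodes in $S^c$ are functions of their past
observations and can be subtracted. Their observations are therefore
equivalent to
\begin{equation*}
  \tilde y[t]=H[t]x_S[t]+z_{S^c}[t],\qquad t\leq T,
\end{equation*}
where $H[t]$ is a single row or a single column of $n-1$ channel gains.
Every message counted in $\lambda(S)$ is decoded in $S^c$. With
$\mathsf{h}$ denoting differential entropy, Fano's inequality gives
\begin{align*}
  T\lambda(S)-o(T)
  &\leq I(M;\tilde y[1],\dots,\tilde y[T]\mid D)\\
  &\leq\sum_{t}\big(\mathsf{h}(\tilde y[t]\mid D)
       -\mathsf{h}(z_{S^c}[t])\big)
  \leq\sum_{t}\log\big(1+\E\norm{H[t]x_S[t]}^2\big).
\end{align*}
The last step is the Gaussian entropy bound, using that $H[t]$ has rank
one, followed by Jensen's inequality. Now
$\norm{H[t]x_S[t]}^2\leq(n-1)g\norm{x_S[t]}^2$ and
$\sum_t\E\norm{x_S[t]}^2\leq(n-1)T$. By concavity,
\begin{equation}
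  \label{eq:cut}
  \lambda(S)\leq\log\big(1+(n-1)^2g\big).
\end{equation}
Two of the $n\geq 5$ nodes lie in the same quarter of the square, so
$g\geq 1$. Hence \eqref{eq:cut} is at most
$\log(n^2g)=\log(n^{2+\alpha/2}r_{\min}^{-\alpha})$, which proves both
outer bounds.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:plan}}

For an even integer $q$, put
\begin{equation*}
  \eta\defeq\frac{2\pi n\sqrt g}{q},
  \qquad
  \beta\defeq\frac{1+2\eta}{\sqrt{1+2s}-2\eta},
\end{equation*}
so that $\log(1/\beta)\to\rho$ as $q\to\infty$. Since $\Lmc$ is closed,
we may shrink $\lambda$ slightly and then fix $q$ and
$\varepsilon\in(0,1)$ such that $0<\beta<1$ and
\begin{equation}
  \label{eq:slack}
  \lambda_{u,W}<(1-\varepsilon)\log(1/\beta)\,\Pp(W_u=W,\ f_w=u)
\end{equation}
whenever $\lambda_{u,W}>0$ and $w\in W\setminus\{u\}$. Fix also a
deterministic sequence of plans in which each plan has limiting
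frequency equal to its probability.

\emph{Pairing.} Cut the circle into $q$ equal arcs. The \emph{state} of
a slot is the list of arcs containing its phases, so there are
$Q\defeq q^{n(n-1)}$ equally likely states. \emph{Round} $j$ consists of
the $Q$ slots in which a state occurs for the $j$th time, and it follows
the $j$th plan. We use the first
$L\defeq\lfloor(1-\varepsilon)T/Q\rfloor$ rounds. By the ergodic
theorem, they are complete by time $T$ with high probability.

Pair two slots of a round if their arcs are equal on the links $(f_w,w)$
and antipodal on all other links. This splits the round into $Q/2$
pairs. Number the pairs $i=1,\dots,N$, where $N\defeq LQ/2$, according
to their round and their states. Every node can tell from the phases
seen so far to which pair the current slot belongs.

\emph{Encoding.} For each $(u,W)$, draw
$\lceil 2^{T\lambda_{u,W}}\rceil$ codewords in $\C^N$, all entries being
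independent $\CN(0,1)$. In both slots of pair $i$, node $u$ sends
$x_u(i)$, the $i$th letter of the codeword for its message to $W_u$.
Here $W_u$ is read from the plan of that round, and $x_u(i)=0$ if $u$ is
idle. In all other slots the nodes are silent.

With high probability, each node spends energy at most $(2+o(1))N<T$. A
node about to exceed its budget stops sending. This event and an
unfinished round both have vanishing probability, so we may analyze the
scheme without the budget and without the deadline.

\emph{Decoding.} Fix $(u,W)$ with $\lambda_{u,W}>0$, and fix
$w\in W\setminus\{u\}$. Let $J$ be the deterministic set of pairs whose
plan has $W_u=W$ and $f_w=u$. Its size $k$ satisfies
\begin{equation}
  \label{eq:k}
  2k/T\to(1-\varepsilon)\,\Pp(W_u=W,\ f_w=u).
\end{equation}
Let $t,t'$ be the slots of a pair $i\in J$. The numbers
$h_{u,w}[t']-h_{u,w}[t]$ and $h_{v,w}[t']+h_{v,w}[t]$, $v\neq u,w$, all
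have modulus at most $2\pi\sqrt g/q=\eta/n$. Node $w$ forms
\begin{equation*}
  y(i)\defeq\exp\big(-\sqrt{-1}\,\theta_{u,w}[t]\big)\,
  \frac{y_w[t]+y_w[t']}{\sqrt2}
  =a\,x_u(i)+z(i)+\delta(i),
\end{equation*}
where $a\defeq\sqrt2\,r_{u,w}^{-\alpha/2}\geq\sqrt{2s}$, the $z(i)$ are
i.i.d.\ $\CN(0,1)$ and independent of the codebooks, and
$\abs{\delta(i)}\leq(\eta/n)\sum_v\abs{x_v(i)}$.

From now on, restrict all vectors to the coordinates in $J$. Then $x_u$
is the restriction of the true codeword. By the law of large numbers and
the triangle inequality, with high probability,
\begin{equation*}
  \frac{\norm{z}}{\sqrt k}\leq 1+o(1),\qquad
  \frac{\norm{\delta}}{\sqrt k}\leq\eta+o(1),\qquad
  \frac{\norm{ax_u+z}}{\sqrt k}\geq\sqrt{1+2s}-o(1).
\end{equation*}
Let $\sigma(x)\defeq\operatorname{dist}(y,\C x)/\norm{y}$ be the sine of
the angle between the complex lines through $x$ and $y$. Node $w$ looks
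for a unique codeword $x$ with $\sigma(x)<\beta$. The true codeword
qualifies with high probability, because
\begin{equation*}
  \sigma(x_u)\leq\frac{\norm{z}+\norm{\delta}}
                      {\norm{ax_u+z}-\norm{\delta}}<\beta.
\end{equation*}

Any other codeword $x$ is never transmitted, so it is independent of
$y$. In an orthonormal basis whose first vector is parallel to $y$, the
squared moduli $\xi_1,\dots,\xi_k$ of its coordinates are i.i.d.\ unit
exponentials, and
$\sigma(x)^2=(\xi_2+\dots+\xi_k)/(\xi_1+\dots+\xi_k)$. Thus
\begin{equation*}
  \Pp(\sigma(x)<\beta)
  =\Pp\big(\xi_1>(\beta^{-2}-1)(\xi_2+\dots+\xi_k)\big)
  =\big(\E\exp(-(\beta^{-2}-1)\xi_2)\big)^{k-1}
  =\beta^{2(k-1)}.
\end{equation*}
Some wrong codeword therefore qualifies with probability at most
$2^{T\lambda_{u,W}}\beta^{2(k-1)}$, which tends to zero by
\eqref{eq:slack} and \eqref{eq:k}.

There are finitely many triples $(u,W,w)$, so the error probability
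averaged over the codebooks vanishes. It then vanishes for some fixed
sequence of codebooks.\hfill$\square$

\subsection{Inner Bound in Theorem~\ref{thm:unicast}}

Let $\lambda\in\hLuc$ and $d\geq 1$. For $u\neq w$, take
$\lfloor 2^d\lambda_{u,w}\rfloor$ tokens with sender $u$ and receiver
$w$. Each node sends at most $2^d$ tokens and receives at most $2^d$.
Pair off the tokens of each sender, leaving at most one unpaired, and
separately do the same for each receiver. A union of two matchings has
no odd cycle, so the tokens can be split into two classes that separate
every pair. Within either class, each node sends at most $2^{d-1}$
tokens and receives at most $2^{d-1}$. After $d$ such halvings there are
$2^d$ classes, and no two tokens in a class share a sender or a
receiver.

Pick a class uniformly at random. Set $W_u=\{w\}$ and $f_w=u$ for each
of its tokens $(u,w)$, and complete the plan arbitrarily. Then
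$\Pp(W_u=\{w\},\ f_w=u)\geq 2^{-d}\lfloor 2^d\lambda_{u,w}\rfloor$.
Applying Lemma~\ref{lem:plan} with \eqref{eq:rho} and letting
$d\to\infty$ gives $s\lambda\in\Luc$.\hfill$\square$

\subsection{Inner Bound in Theorem~\ref{thm:multicast}}

Let $\lambda\in\hLmc$, and draw the plan as in
Section~\ref{sec:schemes_multicast}. Fix $(u,W)$ with $\lambda_{u,W}>0$,
and fix $w\in W\setminus\{u\}$. By independence and the second
constraint in \eqref{eq:loads},
\begin{equation*}
  \E\big(\abs{A_w}\bigm|W_u=W\big)
  =1+\sum_{v\neq u,w}\Pp(w\in W_v)\leq 2.
\end{equation*}
Jensen's inequality now gives
\begin{equation*}
  \Pp(W_u=W,\ f_w=u)
  =\lambda_{u,W}\,\E\big(1/\abs{A_w}\bigm|W_u=W\big)
  \geq\lambda_{u,W}/2.
\end{equation*}
By Lemma~\ref{lem:plan} and \eqref{eq:rho},
$(s/2)\lambda\in\Lmc$.\hfill$\square$

\section{Discussion}
\label{sec:discussion}

\subsection{Dependence on Network Area}

The values of $s$ and $g$ were used only to tidy the constants in
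\eqref{eq:rho} and \eqref{eq:cut}. Whenever the squared gains lie in an
interval $[s,g]$ with $s>0$, the same proofs give the inner factors
$\frac12\log(1+2s)$ for unicast and $\frac14\log(1+2s)$ for multicast,
and the outer factor $\log(1+(n-1)^2g)$. This contains the bounds for
squares of general area in \cite[Section~VI-A]{niesen}.

\subsection{Improving the Multicast Constant}

In \cite{niesen}, the factor $1/2$ for multicast pays for the second
hop. Here it pays for contention, and it can be improved. Feige and
Vondr\'ak \cite{feige} prove the following. If players request an item
independently with probabilities $p_v$, then the item can be awarded to
one requester, by a randomized rule applied to the set of requesters, so
that each player who requests it wins with conditional probability
$\big(1-\prod_v(1-p_v)\big)/\sum_vp_v$. This is at least $1-1/e$ when
$\sum_vp_v\leq 1$.

Let node $w$ choose $f_w\in A_w$ by this rule, with
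$p_v=\Pp(w\in W_v)$. For $W\ni w$, the set $A_w$ has the same law given
$W_u=W$ as given $u\in A_w$. Lemma~\ref{lem:plan} therefore yields
\begin{equation*}
  (1-1/e)\,2^{-\alpha/2}\,\hLmc\subset\Lmc.
\end{equation*}

\subsection{Limitations}

Like the original scheme, ours needs global channel knowledge and very
long blocks, since a round has $q^{n(n-1)}$ slots. We have not treated
the extension to Rayleigh fading in \cite[Section~VI-C]{niesen}, where
an additional opportunistic gain is obtained.

\section{Conclusions}
\label{sec:conclusions}

Both capacity approximations of \cite{niesen} follow from the cut-set
bound and one single-hop coding lemma. Independent random choices
suffice for the scaling of both regions, and coordination among senders
serves only to gain a factor of two for unicast traffic.

\end{document}
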